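\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{mainthm}[theo]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\D{\mathbb D}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cE{\mathcal E}\def\fs{\mathfrak s}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\subjclass[2020]{37F10, 30D05, 65H04}

\begin{document}
\title[Starting points for Newton's method]{Newton's method needs superlinearly many starting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every constant $C$ and all large $d$, no set of $Cd$ starting points finds all roots of all normalized polynomials of degree $d$ by Newton's method. The polynomials that defeat a given set are obtained from Newton maps of functions $f(z)\exp(z^k)$ by plumbing the parabolic fixed point at infinity with prescribed multipliers.
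\end{abstract}
\keywords{Newton's method, starting points, parabolic fixed point, plumbing}
\maketitle

\section{Introduction}
Newton's method for a holomorphic function $F$ iterates the map $N_F(z)=z-F(z)/F'(z)$. For a polynomial of degree $d\ge2$, the roots attract and $\infty$ repels, with multiplier $d/(d-1)$. For $F=fe^{z^k}$ with $f$ a polynomial, $N_F$ is still rational, but $\infty$ is parabolic with $k$ repelling petals.

\begin{defin}[Universal starting set]
A set $S\subset\C$ is \emph{universal in degree $d$} if, for every polynomial $p$ of degree $d$ with simple roots in the unit disk $\D$, each root of $p$ is the limit of the $N_p$-orbit of some point of $S$. We write $\fs(d)$ for the least cardinality of such a set.
\end{defin}

\begin{mainthm}\label{main}
Let $C>0$ and let $\nu\ge1$ be an integer. For all sufficiently large $d$, and for every set $S\subset\C$ of at most $Cd$ points, there is a polynomial $p$ of degree $d$ with simple roots in $\D$ such that
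\begin{enumerate}[(a)]
\item the $N_p$-orbit of every point of $S$ converges to a root;
\item at least $\nu$ roots are the limit of none of these orbits.
\end{enumerate}
In particular, $\fs(d)/d\to\infty$.
\end{mainthm}

After work of Manning \cite{Man} on finding one root, Hubbard, Schleicher and Sutherland \cite{HSS} constructed universal sets of about $1.11\,d\log^2d$ points. They also showed that $1.3\,d$ points suffice when all roots are real. Bollob\'as, Lackmann and Schleicher \cite{BLS} gave random sets of $O(d(\log\log d)^2)$ points that succeed with high probability for each given polynomial. In the experiments of \cite{SS}, a small multiple of $d$ points was enough. This leaves the question of whether $\fs(d)=O(d)$; the only earlier lower bound known to us is the trivial $\fs(d)\ge d$. Main Theorem~\ref{main} answers the question in the negative. Our proof uses compactness and gives no explicit rate, so it does not determine the exact order of $\fs(d)$.

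The guiding idea comes from Mamayusupov \cite{Ma}. He passes from Newton maps of polynomials to Newton maps of functions $fe^g$ by Ha\"issinsky's parabolic surgery \cite{Ha} along marked accesses to $\infty$, and he returns by Cui's plumbing (see \cite{CT}). We solve our problem on the parabolic side and carry the solution back. The gain is that the single quotient torus at the repelling point $\infty$, on which the method of \cite{HSS} takes place, splits into $k$ cylinders, and these can be treated one at a time. Our starting point $ze^{z^k}$ corresponds in \cite{Ma} to $z(z^k-1)$ with the $k$ outer basins marked. Since we must prescribe the degree and locate individual orbits, we perform the plumbing explicitly.

The proof has three steps.

Section~\ref{s:models} studies $z^\nu e^{z^k}$. As $k\to\infty$, the trace of the basin of $0$ in each repelling cylinder shrinks towards a nowhere dense set.

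Section~\ref{s:roots} inserts one further root in each repelling petal. Its position is a free parameter, which moves any given bounded number of orbits off that trace, independently in each petal.

Section~\ref{s:plumbing} replaces $e^{z^k}$ by a polynomial with $k$ roots of large multiplicity. The multiplicities let us place the $k$ cylinders where the starting points are sparse.

The use of horn maps to follow orbits past a parabolic point is due to Douady and Lavaurs; see \cite{Do,Sh}. The flat surfaces of Section~\ref{s:plumbing} are of the kind used for polynomial vector fields in \cite{DES}, and the limit in Section~\ref{s:models} is modelled on \cite{BDH}. For Fatou coordinates and other standard notions we refer to \cite{Mi}.

\section{Dynamical properties of Newton maps in corridors}
For a holomorphic function $F$ put
\[
A=F'/F,\qquad \Phi=\log F+\tfrac12\log A .
\]
The function $\log F$ is the time of the Newton flow, and the second term is the usual first correction for an Euler step. The symbol $\Delta$ denotes the increment of a function along the segment from $z$ to $N_F(z)$.

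\begin{lemma}\label{step}
Suppose that $F$ has no zeros in the disk $D(z,\delta)$, that $K^{-1}\le|A/A(z)|\le K$ there, and that $\rho:=\delta|A(z)|\ge4$. Then
\[
\Delta\Phi=-1+O(\rho^{-2}).
\]
If $v$ is holomorphic in the disk and $|v'/A-1|\le K/\rho$, then $\Delta v=-1+O(\rho^{-1})$. The constants depend only on $K$.
\end{lemma}
\begin{proof}
The step $-1/A(z)$ has length $\delta/\rho$. Cauchy's estimates and Taylor's formula give
\[
\Delta\log F=-1+\frac{A'}{2A^2}+O(\rho^{-2}),\qquad
\Delta\log A=-\frac{A'}{A^2}+O(\rho^{-2}),
\]
and the first claim follows. Along the segment we have $v'=A(z)(1+O(1/\rho))$, which gives the second.
\end{proof}

\begin{defin}[Corridor]
Let $w$ be a holomorphic coordinate on a region of the dynamical plane. Let $P$ be a set of one or two points with $|\im w|\le1$, and put $\rho=\dist(w,P)$. The region is a \emph{corridor} with constant $K\ge2$ if a branch of $\Phi$, normalized by an additive constant, satisfies
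\[
|\Delta w+1|\le K/\rho,\qquad|\Delta\Phi+1|\le K/\rho^2,\qquad|\im\Phi-\im w|\le K
\]
wherever $\rho\ge K$.
\end{defin}

\begin{lemma}\label{corridor}
Let $T\ge2K$, and let $z_0,\dots,z_n$ be an orbit segment in a corridor, with $\rho\ge T$ at $z_0,\dots,z_{n-1}$. Then $\re w$ decreases by at least $1/2$ at each step, and
\[
\Phi(z_n)=\Phi(z_0)-n+O(1/T),\qquad \im w(z_n)=\im w(z_0)+O(1).
\]
\end{lemma}
\begin{proof}
The first claim is immediate. It implies that the sum of $\rho^{-2}$ along the segment is $O(1/T)$, and the other two follow.
\end{proof}

Thus an orbit with $|\im\Phi|$ large passes $P$ at a large distance. An orbit with $\im\Phi$ bounded runs into the next point of $P$ on its left, and there we follow it with a limit map.

Let $N$ be a rational map with a parabolic fixed point at $\infty$. Let $\varphi$ be a Fatou coordinate in a repelling petal, with $\varphi\circ N=\varphi-1$. Let $\Psi$ be its inverse, extended to $\C$ by $\Psi(\zeta-1)=N(\Psi(\zeta))$. Suppose that maps $N_n$ converge to $N$ locally uniformly in $\C$, away from the poles.

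A sequence of orbits, one for each $N_n$, \emph{arrives with phase $\zeta$} if the following holds for all $\varepsilon,T>0$. There is a compact subset of the petal, contained in $\{\re\varphi>T\}$, which for all large $n$ contains a point of the $n$-th orbit with $\dist(\varphi-\zeta,\Z)<\varepsilon$.

\begin{lemma}\label{shadow}
Suppose that the orbits arrive with phase $\zeta$ and that $\Psi(\zeta)$ is in the Fatou set of $N$. Then for every $t\in\Z$ they contain points converging to $\Psi(\zeta+t)$.
\end{lemma}
\begin{proof}
Take $T>\re\zeta+t+1$, and take $\varepsilon$ so small that $\Psi$ maps $\overline D(\zeta,\varepsilon)$ into the Fatou set. The arrival points have the form $\Psi(\zeta_n+t_n)$, with $|\zeta_n-\zeta|<\varepsilon$ and with $t_n\ge t$ bounded. Fatou orbits avoid the poles. Hence, after $t_n-t$ steps of $N_n$, the orbit is at distance $o(1)$ from $\Psi(\zeta_n+t)$. Now let $\varepsilon\to0$.
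\end{proof}

\section{Two parabolic models}\label{s:models}
For a germ $w\mapsto w-1+b/w+O(w^{-2})$ at $\infty$, we normalize the repelling and attracting Fatou coordinates by
\[
\varphi^{\rm rep}=w+b\log w+o(1),\qquad \varphi^{\rm att}=w+b\log(-w)+o(1),
\]
as $\re w\to+\infty$ and $\re w\to-\infty$ respectively.

Fix $\nu$. The substitution $w=z^k$ semiconjugates the Newton map of $z^\nu e^{z^k}$ to
\[
G_k(w)=w\Bigl(1-\frac1{\nu+kw}\Bigr)^k,\qquad\text{for which}\quad b=\frac{2\nu+k-1}{2k}.
\]
Put $G_\infty(w)=we^{-1/w}$. In the coordinate $y=1/w$, the maps $G_k$ converge locally uniformly in $\C$ to $G_\infty$, which becomes $y\mapsto ye^y$. For $k\le\infty$ let $\Psi_k$ be the extended inverse of the repelling Fatou coordinate, and put
\[
B_k=\{\zeta\in\C:\ \re G_k^{\circ n}(\Psi_k(\zeta))\to-\infty\}.
\]
This set is open and invariant under integer translations.

\begin{lemma}\label{dense}
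\begin{enumerate}[(a)]
\item $B_\infty$ is dense in $\C$.
\item Each compact subset of $B_\infty$ lies in $B_k$ for all large $k$.
\item There is $Y$ such that $\{|\im\zeta|\ge Y\}\subset B_k$ for all large $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
An entire function with finitely many singular values has no wandering or Baker domains \cite{EL}. The singular values of $ye^y$ are the parabolic point $0$ and the critical value $-1/e$, which $0$ attracts. So there are no other attracting or parabolic basins and no Siegel disks. The parabolic basin is therefore the whole Fatou set, and it is dense. Since $\Psi_\infty$ is open, (a) follows.

The expansion of $G_k$ at $\infty$ is uniform in $k$. Hence a fixed left half-plane lies in all the parabolic basins, and $1/\Psi_k\to1/\Psi_\infty$ locally uniformly. This gives (b). The function $w+b\log w$ changes by $-1+O(w^{-2})$ at each step, uniformly in $k$, so the proof of Lemma~\ref{corridor} gives (c).
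\end{proof}

The second model is the Newton map of $xe^x$,
\[
H(x)=\frac{x^2}{1+x},\qquad\text{for which}\quad b=1.
\]
It is conjugate to $y+y^2$. Its Fatou set is dense and consists of the basin of the root $0$ and the parabolic basin. Let $\Psi_H$ be the extended inverse of its repelling Fatou coordinate, and let $U$ and $V$ be the preimages of the two basins under $\Psi_H$, in this order. The horn map
\[
\cE=\varphi_H^{\rm att}\circ\Psi_H:V\to\C
\]
commutes with integer translations, and $\cE(\zeta)-\zeta\to\mp\pi i$ as $\im\zeta\to\pm\infty$. Increase $Y$ so that $\zeta\in V$ and $|\cE(\zeta)-\zeta|\le4$ whenever $|\im\zeta|\ge Y$.

\begin{lemma}\label{horn}
The function $\cE(\zeta)-\zeta$ is not constant on any disk in $V$.
\end{lemma}
\begin{proof}
Suppose that it equals $c$ on a closed disk $D\subset V$. Let $\psi$ be the inverse of $\varphi_H^{\rm att}$, defined on a left half-plane. For large $n$ we have $\Psi_H(\zeta)=\psi(\zeta+c)$ on $D-n$, and hence on a left half-plane. By periodicity $V=\C$. But $U\neq\emptyset$, because the positive real axis is attracted to $0$.
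\end{proof}

\begin{defin}[Safe pair]
For $\zeta\in\C$, $\sigma\in\D$ and $k\le\infty$, the pair $(\zeta,\sigma)$ is \emph{$k$-safe} if
\[
\zeta-\sigma\in U,\qquad\text{or}\qquad \zeta-\sigma\in V\ \text{ and }\ \cE(\zeta-\sigma)+\sigma\in B_k .
\]
\end{defin}

This is an open condition. For large $k$ it holds whenever $|\im\zeta|\ge Y_1:=Y+5$.

\begin{prop}\label{phase}
For every $M$ there is an integer $k\ge2$ with the following property. If $Z\subset[0,1]+i\R$ has at most $M$ points with $|\im\zeta|\le Y_1$, then there is $\sigma\in\D$ such that $(\zeta,\sigma)$ is $k$-safe for all $\zeta\in Z$.
\end{prop}
\begin{proof}
Otherwise there is a counterexample $Z_k$ for each large $k$. We may discard its points with $|\im\zeta|>Y_1$. Along a subsequence, the sets $Z_k$ converge to a set $Z_\infty$ of at most $M$ points.

For fixed $\zeta$, the set of $\sigma$ with $\zeta-\sigma\in U\cup V$ is open and dense. Where $\zeta-\sigma\in V$, the map $\sigma\mapsto\cE(\zeta-\sigma)+\sigma$ is open by Lemma~\ref{horn}. By Lemma~\ref{dense}(a), the pair $(\zeta,\sigma)$ is thus $\infty$-safe for an open dense set of $\sigma$. Choose one $\sigma$ that works for all $\zeta\in Z_\infty$. By Lemma~\ref{dense}(b) it works for $Z_k$ when $k$ is large, a contradiction.
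\end{proof}

\section{Independent perturbation of the petals}\label{s:roots}
Fix $k\ge2$ and $\sigma_0,\dots,\sigma_{k-1}\in\D$. Put $\omega=e^{2\pi i/k}$, $b=(2\nu+k-1)/(2k)$ and $\beta=b+1$. Let $L\to\infty$ along a sequence such that
\begin{equation}\label{L}
L+b\log L\in\Z,\qquad \dist(\log L,\Z)\to0 .
\end{equation}
There is such a sequence with $L=e^n+O(1)$. Define
\[
r_j=\omega^j(L+\sigma_j)^{1/k},\qquad f(z)=z^\nu\prod_{j=0}^{k-1}(z-r_j),\qquad E=fe^{z^k}.
\]
The repelling directions of $N_E$ at $\infty$ are the $\omega^j$. We shall see that the Fatou coordinate in direction $\omega^j$ can be normalized as
\begin{equation}\label{fatou}
\varphi_j=w+\beta\log w+o(1),\qquad w=z^k .
\end{equation}
Let $D_j$ be the set of $\zeta$ such that the orbit with coordinate $\varphi_j=\zeta$ either converges to one of the $r_i$ or has $\re z^k\to-\infty$. It is open and invariant under integer translations.

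\begin{theo}[Independence of the petals]\label{insert}
For each $j$, let $Z_j\subset[0,1]+i\R$ be a closed set such that $(\zeta,\sigma_j)$ is $k$-safe for all $\zeta\in Z_j$. Then for all large $L$ we have $Z_j\subset D_j$ for every $j$.
\end{theo}

\begin{proof}
\emph{Idea of proof.} An orbit coming from $\infty$ first meets a copy of $H$ near $r_j$, and then the Newton map of $z^\nu e^{z^k}$. Before and between these encounters it moves in a corridor. All constants below are independent of $L$.

\subsection*{Part A - The corridors}
Fix $j$, write $\sigma=\sigma_j$ and $w_j=L+\sigma$, and work in the sector $|\arg(\omega^{-j}z)|\le3\pi/(2k)$ with the coordinate $w=z^k$. We have
\[
f=z^\nu(w-w_j)\chi,\qquad \chi=\prod_{i\ne j}\frac{z-r_i}{z-\omega^{i-j}r_j}.
\]
The zero and the pole of each factor are $O(L^{1/k-1})$ apart, and their distance from $z$ is at least a constant times $|z|+L^{1/k}$. So $\log\chi$ and $z\chi'/\chi$ are $O(1/L)$, and $\chi(\infty)=1$. Consequently
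\begin{equation}\label{AE}
\frac{E'}E=kz^{k-1}\Bigl(1+\frac1{w-w_j}+O(1/w)\Bigr).
\end{equation}

Put $\rho=\dist(w,\{0,w_j\})$. When $\rho$ is large and $|\arg w|\le\pi$, Lemma~\ref{step} applies with $v=w$, on a disk whose radius is a small multiple of $\rho/|kz^{k-1}|$. Up to additive constants, $\Phi$ has the branches
\begin{equation}\label{pm}
\Phi^\pm=w+\log\bigl(\pm(w-w_j)\bigr)+b\log w+O(1/\rho+1/L),
\end{equation}
with principal logarithms. Their domains are corridors with a uniform constant.

For fixed $L$, the error in \eqref{pm} tends to $0$ as $w\to\infty$. Since $\Delta\Phi^+=-1+O(w^{-2})$, there is a Fatou coordinate $\varphi_j=\Phi^++o(1)$. This justifies \eqref{fatou}. Also, there is $T_0$ such that $\re z^k\to-\infty$ along every orbit that enters $\{\re z^k\le-T_0\}$.

\subsection*{Part B - The local limits}
As $L\to\infty$, the map $N_E$ converges to the Newton map of $z^\nu e^{z^k}$. By \eqref{AE}, in the coordinate $x=w-w_j$ it converges to $H$. Both limits are locally uniform away from the poles.

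\subsection*{Part C - The orbits}
Suppose that $\zeta_L\in Z_j\setminus D_j$ for some $j$ and for a subsequence of $L$. Start the corresponding orbits so far out that $\Phi^+\equiv\zeta_L+o(1)$ modulo $\Z$. If $|\im\zeta_L|\to\infty$, then by Lemma~\ref{corridor} the orbits pass $w_j$ and $0$ and enter $\{\re w\le-T_0\}$. This is a contradiction. So we may assume that $\zeta_L\to\zeta\in Z_j$.

For each large $T$, Lemma~\ref{corridor} carries the orbits to points with $T\le\re x\le T+2$ and $\im x$ bounded. At these points \eqref{L} and \eqref{pm} give
\[
x+\log x\equiv\zeta-\sigma+O(1/T)+o(1)\pmod\Z .
\]
So the orbits arrive at $H$ with phase $\zeta-\sigma$. If $\zeta-\sigma\in U$, then by Lemma~\ref{shadow} they enter a small fixed disk about $x=0$ and converge to $r_j$, again a contradiction.

Hence $\zeta-\sigma\in V$, and $\eta:=\cE(\zeta-\sigma)+\sigma$ lies in $B_k$. By Lemma~\ref{shadow}, the orbits pass through points with $\re x\le-T$ and $\im x$ bounded, at which
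\[
x+\log(-x)\equiv\cE(\zeta-\sigma)+\varepsilon\pmod\Z .
\]
Here and below, $\varepsilon$ denotes a term that tends to $0$ when first $L\to\infty$ and then $T\to\infty$. By \eqref{L} and \eqref{pm}, $\Phi^-\equiv\eta+\varepsilon$ at these points.

Lemma~\ref{corridor} now carries the orbits to $T\le\re w\le T+2$. There $\Phi^-=w+b\log w+\log L+\varepsilon$, so \eqref{L} shows that they arrive at the Newton map of $z^\nu e^{z^k}$ with phase $\eta$. As $\eta\in B_k$, Lemma~\ref{shadow} takes them into $\{\re z^k\le-T_0\}$. Thus $\zeta_L\in D_j$, the final contradiction.
\end{proof}

\section{Plumbing with prescribed multiplicities}\label{s:plumbing}
In this section $E=fe^{z^k}$ is fixed. Note that $k\beta=\deg f+(k-1)/2$. Let $(m_1,\dots,m_k)$ run through a sequence of tuples of positive integers such that
\[
m=\textstyle\sum_j m_j\to\infty,\qquad m_j/m\to\mu_j>0 .
\]
Put $m_0=m_k$, $d=m+\deg f$, and
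\begin{gather}
\kappa=-(d-\tfrac12)\log(1-\tfrac1d)=1+O(d^{-2}),\qquad
\Lambda=\kappa\Z+2\pi i(d-\tfrac12)\Z,\notag\\
\theta_j=2\pi\sum_{i=1}^{j}(m_i+\beta-\tfrac12).\label{theta}
\end{gather}
Thus $\theta_0=0$ and $\theta_k=2\pi(d-\frac12)$. The torus $\C/\Lambda$ represents the orbits near $\infty$ of a Newton map of a polynomial of degree $d$. The next theorem places the $j$-th cylinder of $N_E$ at height $\theta_j$ in it.

\begin{theo}[Plumbing]\label{plumb}
To each tuple one can assign a polynomial $q$ of degree $m$ with $q(0)=1$, and constants $c\in\C$ and $R_*>0$, with the following property. Let $z_d$ be points with $|z_d|\ge R_*$, and put
\[
\Sigma=\{\tau\in[0,\kappa)+i\R:\ \tau\equiv(d-\tfrac12)\log z_d+c\bmod\Lambda\}.
\]
Suppose that for $0\le j<k$ all finite limit points of the sets $\Sigma-i\theta_j$ lie in $D_j$. Then for all large $d$ the $N_{fq}$-orbit of $z_d$ converges to a non-zero root of $fq$.
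\end{theo}

\begin{proof}
\emph{Idea of proof.} We choose $q$ so that its only critical point other than its roots is at $0$. The Newton flow of $q$ then has $k$ separatrices coming from $\infty$. Orbits far from them converge to the roots of $q$, and orbits close to them are governed by $N_E$. We may pass to subsequences throughout, and all constants are independent of the tuple.

\subsection*{Part A - The polynomial}
Take $k$ strips $\Pi_j=\{0\le\im v\le2\pi m_j\}$. In each strip, glue the left halves of the two boundary lines to each other by a vertical translation. Glue the right half of the top of $\Pi_j$ to the right half of the bottom of $\Pi_{j+1}$, cyclically, and call this half-line $\gamma_j$.

Fill in the $k+1$ cylindrical ends. On the resulting compact surface, $dv$ has $k+1$ simple poles and a single zero, of order $k-1$, at the cone point. The surface is therefore a sphere. Choose a coordinate $z$ with the cone point at $0$ and the right end at $\infty$. Scale it so that $v\sim z^k$ at $0$ and $\gamma_j$ leaves $0$ in direction $\omega^j$. If $a_j$ is the left end of $\Pi_j$, then
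\begin{equation}\label{dv}
v'=\frac{kz^{k-1}}{\prod_j(1-z/a_j)}=\sum_j\frac{m_j}{z-a_j}.
\end{equation}
Define $q=\prod_j(1-z/a_j)^{m_j}$ and $p=fq$, so that $\re v=\log|q|$.

Put $R=m^{1/k}$. Dividing $v$ by $m$ and $z$ by $R$ gives the same construction with heights $2\pi m_j/m$. Vertical stretching maps the surface with heights $2\pi\mu_j$ onto this one, with dilatation tending to $1$. The scale is fixed by the identity $\prod_j(-a_j)=m/k$, which follows from \eqref{dv} at $\infty$. Hence, along a subsequence, the rescaled strips converge, and the $a_j/R$ converge to distinct non-zero limits. In particular $N_p\to N_E$.

\subsection*{Part B - The corridors}
Let $\delta=\frac12\dist(z,\{0,a_1,\dots,a_k\})$. By \eqref{dv}, $|v'|$ varies by a bounded factor on $D(z,\delta)$. The product $\delta|v'(z)|$ is comparable to the smaller of $m$ and the flat distance from $z$ to $0$. When this product is large, $f'/f=O(1/\delta)$ on the disk, so Lemma~\ref{step} applies to $p$ and $v$.

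It follows that there is $T_0$ such that $\log|q|$ decreases by at least $1/2$ at each step in $\{\log|q|\le-T_0\}$. Every orbit entering this set converges to one of the $a_j$.

Let $w$ be the branch of $v$ that is positive on $\gamma_j$. It is a coordinate on
\[
W_j=\{-\tfrac32\pi m_j<\im w<\tfrac32\pi m_{j+1}\}\setminus(-\infty,0].
\]
On $W_j$ take the branches $\ell=\log z$ and $\ell_i=\log(1-z/a_i)$ for which $\im\ell\to2\pi j/k$ and $\ell_i\to0$ as $z\to0$ along $\gamma_j$. For each fixed $K$ and for $|w|\le Km$ we have
\begin{equation}\label{ell}
k\ell=\log w+2\pi ij+O\bigl(|w/m|^{1/k}\bigr),\qquad \ell_i=O\bigl(|w/m|^{1/k}\bigr).
\end{equation}
For small $|w/m|$ this follows from \eqref{dv}. For the remaining $w$ it follows from the convergence of the rescaled strips.

With $A=p'/p$, the following function is a branch of $\Phi$, up to a constant, where $|w|$ is large:
\begin{equation}\label{Phij}
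\Phi_j=\sum_i(m_i-\tfrac12)\ell_i+k\beta\ell-2\pi i\beta j+\log\frac f{z^{\deg f}}+\frac12\log\frac A{v'} .
\end{equation}
The last two logarithms are principal. Since $\sum_im_i\ell_i=w$, we obtain from \eqref{ell}
\begin{equation}\label{inner}
\Phi_j=w+\beta\log w+O\bigl(|w|^{-1/k}+|w/m|^{1/k}\bigr),\qquad|w|\le Km .
\end{equation}
So $W_j\cap\{|w|\le Km\}$ is a corridor with $P=\{0\}$ and a uniform constant.

\subsection*{Part C - The positions of the corridors}
As $z\to\infty$ along $\gamma_j$, the difference $\ell_i-\ell$ tends to a logarithm of $-1/a_i$. The curves $\gamma_{j-1}$ and $\gamma_j$ bound a region that contains $a_j$ and no other $a_i$. By the argument principle, passing from $\gamma_{j-1}$ to $\gamma_j$ changes this limit by $-2\pi\sqrt{-1}$ for the index $i=j$, and leaves it unchanged for the other indices. Also, $A/v'\to d/m$. Thus \eqref{Phij} gives a constant $c$, independent of $j$, such that
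\begin{equation}\label{outer}
\Phi_j=(d-\tfrac12)\log z+c-i\theta_j+o(1)\qquad(z\to\infty).
\end{equation}
The function $\Phi_j-(d-\frac12)\log z$ extends to a single-valued function on the neighborhood $\{\log|q|>T_0\}$ of $\infty$, if $T_0$ is large enough.

Choose a constant $K_1$ such that all roots of $p$ lie in $|z|\le K_1R/4$. Choose $R_*>K_1R$ so that the error in \eqref{outer} is at most $1/d$ for $|z|\ge R_*$.

The function $\Delta\Phi+\kappa$ is holomorphic on $|z|\ge K_1R$ and vanishes at $\infty$. By Lemma~\ref{step} it is $O(d^{-2})$ on the boundary circle, so by the Schwarz lemma it is $O(d^{-2}R/|z|)$. In the same region $|zA/d-1|\le1/3$, so each step shrinks $|z|$ by a factor of at most $1-\mathrm{const}/d$. Hence the values of $\Delta\Phi+\kappa$ along the orbit of $z_d$ sum to $O(1/d)$, up to the first point $z_*$ in $|z|<K_1R$.

\subsection*{Part D - The orbits}
At $z_*$, the value of $\log|q|$ is positive and comparable to $m$. So $z_*\in W_j$ for some $j$, with $-\pi m_j\le\im w\le\pi m_{j+1}$ and $|w|=O(m)$. Take $j$ constant along a subsequence. By Part C,
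\[
\Phi_j(z_*)=\zeta_d+n\kappa+O(1/d)\qquad\text{with }\zeta_d\in\Sigma-i\theta_j,\ n\in\Z .
\]
By \eqref{inner} we have $n=O(d)$. Since $\kappa=1+O(d^{-2})$, it follows that $\Phi_j(z_*)\equiv\zeta_d+O(1/d)$ modulo $\Z$.

If $|\im\zeta_d|\to\infty$, then by Lemma~\ref{corridor} the orbit stays in $W_j$ until it enters $\{\log|q|\le-T_0\}$. It then converges to a root of $q$.

Otherwise we may assume that $\zeta_d\to\zeta$, and $\zeta\in D_j$ by hypothesis. Lemma~\ref{corridor}, together with \eqref{fatou}, \eqref{ell} and \eqref{inner}, shows that the orbits arrive at the $j$-th petal of $N_E$ with phase $\zeta$. Apply Lemma~\ref{shadow}. If the limit orbit converges to some $r_i$, then so does the $N_p$-orbit for large $d$. If $\re z^k\to-\infty$ along the limit orbit, then the $N_p$-orbit enters $\{\log|q|\le-T_0\}$, because $\log|q|\to\re z^k$ locally uniformly. In both cases it converges to a non-zero root.
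\end{proof}

\section{Proof of main theorem~\ref{main}}
The polynomials of Section~\ref{s:plumbing} have multiple roots. The following lemma removes them.

\begin{lemma}\label{split}
Let $p=(z-\alpha)^ng$ with $n\ge2$ and $g(\alpha)\ne0$. Let $S$ be a finite set of points whose $N_p$-orbits converge to roots without landing on $\alpha$. There are arbitrarily small $\varepsilon\neq0$ for which the Newton map of $((z-\alpha)^n-\varepsilon^n)g$ behaves as follows. The points of $S$ that converged to $\alpha$ now converge to new roots, and the others keep their limits.
\end{lemma}
\begin{proof}
The second assertion holds for all small $\varepsilon$. For the first, take $\alpha=0$ and put $\lambda=1-1/n$. If $s\in S$ converges to $0$, then $c_s=\lim_t\lambda^{-t}N_p^{\circ t}(s)$ exists and is non-zero. In the annulus $T|\varepsilon|\le|z|\le1/T$, the new Newton map is
\[
z\mapsto\lambda z\bigl(1+O(|z|)+O(|\varepsilon/z|^n)\bigr).
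\]
The errors are summable along orbits. So, while it is in this annulus, the new orbit of $s$ equals $\lambda^tc_s(1+O(1/T)+o(1))$ at time $t$, where $o(1)$ refers to $\varepsilon\to0$.

In the coordinate $x=z/\varepsilon$ the new map converges to $N_{x^n-1}$. This map is postcritically finite, and the basins of its roots are dense. In its linearizing coordinate at $\infty$, normalized to be asymptotic to $x$, they form an open dense set $\Omega\subset\C^*$ with $\lambda\Omega=\Omega$. Choose $\varepsilon_0$ so that $c_s/\varepsilon_0\in\Omega$ for all relevant $s$. Now fix $T$ large, and take $\varepsilon=\lambda^t\varepsilon_0$ with $t$ large. Each of these orbits then passes through a fixed compact subset of the basins of $N_{x^n-1}$, and so it converges to a new root.
\end{proof}

\begin{proof}[Proof of main theorem~\ref{main}]
Suppose that the conclusion fails for sets $S_d$ of at most $Cd$ points, along a sequence $d\to\infty$. Choose $a\in\D\setminus S_d$, and put
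\[
\Sigma_d=\{\tau\in[0,\kappa)+i\R:\ \tau\equiv(d-\tfrac12)\log(s-a)\bmod\Lambda\ \text{ for some }s\in S_d\}.
\]
Modulo the period $2\pi i(d-\frac12)$, this set has at most $Cd$ points.

\emph{Choice of $k$.} Call a point $t$ of the circle $\R/2\pi(d-\frac12)\Z$ \emph{sparse} if
\[
\#\{\tau\in\Sigma_d:|\im\tau-t|\le y\}\le6Cy\qquad\text{for }0<y<\pi(d-\tfrac12).
\]
By the Vitali covering lemma, the points that are not sparse have measure at most $d$. Let $k$ be given by Proposition~\ref{phase} for $M=6C(Y_1+\pi+1)$. This also fixes $\beta$.

\emph{Choice of the multiplicities.} The sparse points have measure greater than $2d$, so we can choose $k$ of them successively, at mutual distances at least $d/k$. Lift them to
\[
t_0<t_1<\dots<t_{k-1}<t_k:=t_0+2\pi(d-\tfrac12).
\]
Put $\theta_0=0$ and $\theta_k=2\pi(d-\frac12)$. For $0<j<k$ choose
\[
\theta_j\in2\pi\bigl(\Z+j(\beta-\tfrac12)\bigr)\quad\text{with}\quad|t_0+\theta_j-t_j|\le\pi .
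\]
Since $k(\beta-\frac12)=\nu+k-\frac12$, formula \eqref{theta} defines integers $m_j$. They satisfy $m_j\ge d/(2\pi k)-O(1)$ and $\sum_jm_j=d-\nu-k$.

Pass to a subsequence along which the ratios $m_j/m$ converge and the sets $\Sigma_d-i(t_0+\theta_j)$ converge locally. By sparseness, the limits are locally finite sets $Z_j\subset[0,1]+i\R$, each with at most $M$ points in $|\im\zeta|\le Y_1$.

\emph{Choice of the parabolic map.} Proposition~\ref{phase} gives $\sigma_j\in\D$ such that $(\zeta,\sigma_j)$ is $k$-safe for all $\zeta\in Z_j$. Theorem~\ref{insert} then gives $E=fe^{z^k}$ with $Z_j\subset D_j$ for all $j$.

\emph{Return to polynomials.} Let $q$, $c$ and $R_*$ be given by Theorem~\ref{plumb}. Put
\[
\lambda=\exp\frac{c+it_0-n\kappa}{d-\frac12},\qquad p(z)=(fq)\Bigl(\frac{z-a}\lambda\Bigr).
\]
Take the integer $n$ so large that all roots of $p$ lie in $\D$ and that $z_s=(s-a)/\lambda$ satisfies $|z_s|\ge R_*$ for all $s\in S_d$. Then
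\[
(d-\tfrac12)\log z_s+c\equiv(d-\tfrac12)\log(s-a)-it_0\pmod\Lambda .
\]
So Theorem~\ref{plumb} applies to every choice of one point $s\in S_d$ for each $d$. The maps $N_p$ and $N_{fq}$ are affinely conjugate. Hence, for large $d$, every point of $S_d$ converges under $N_p$ to a root other than $a$, and $a$ is a root of multiplicity $\nu$.

Replace $a$ by $\nu$ simple roots very close to it. The orbits of $S_d$ keep their limits. Then split the remaining multiple roots one at a time by Lemma~\ref{split}. Before each application, a small generic translation of the polynomial ensures that no orbit lands exactly on the root being split. The result is a polynomial of degree $d$ with simple roots in $\D$ that satisfies (a) and (b). This contradicts the choice of $S_d$.
\end{proof}

Together with \cite{HSS}, the theorem shows that $\fs(d)/d$ tends to infinity and is $O(\log^2d)$. Its true rate of growth remains to be found.

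\end{document}
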